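\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\bd}{{\bf d}}

\begin{document}

\title[Extension-orthogonal components]{A short proof of the Gei{\ss}--Schr\"oer bound for extension-orthogonal components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gei{\ss} and Schr\"oer proved that the number of positive roots of a Dynkin quiver $Q$ bounds the size of any extension-orthogonal set of indecomposable components of its nilpotent varieties. We give a direct proof which takes place in a vector space, the space of all preprojective structures on one representation of $Q$. A single derivative replaces both the decomposition theory of irreducible components and Lusztig's classification of them. With an additional argument, the same method shows that the components may be allowed to have generic self-extensions.
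\end{abstract}

\maketitle


\section{Introduction}


We work over an algebraically closed field $k$ of any characteristic, and all modules have finite dimension. Fix a quiver $Q$ of type $\mathbb{A}_n$, $\mathbb{D}_n$ or $\mathbb{E}_{6,7,8}$, with set of positive roots $R^+$ and preprojective algebra $\Lambda$. The $\Lambda$-modules with dimension vector $\bd$ form the {\it nilpotent variety} $\Lambda(\bd)$. One calls an irreducible component of $\Lambda(\bd)$ {\it indecomposable} when the indecomposable modules are dense in it. Given components $C$ and $D$, write $\ext^1_\Lambda(C,D)$ for the least value of $\dim \Ext^1_\Lambda(M,N)$ with $M \in C$ and $N \in D$. The purpose of this note is to simplify the proof of the following result \cite[Theorem 1.1]{GS}.

\begin{Thm}[Gei{\ss}, Schr\"oer]\label{main}
Let $C_i \subseteq \Lambda(\bd_i)$, $i \in I$, be distinct indecomposable irreducible components. If $\ext^1_\Lambda(C_i,C_j) = 0$ for all $i,j \in I$, then $|I| \leq |R^+|$.
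\end{Thm}

In the case of a single module this becomes:

\begin{Cor}[Gei{\ss}, Schr\"oer]\label{cor}
If $\Ext^1_\Lambda(M,M) = 0$, then the indecomposable direct summands of $M$ fall into at most $|R^+|$ isomorphism classes.
\end{Cor}

The proof in \cite{GS} is a linear dependence argument resting on four results:
\begin{itemize}
\item[(a)] the uniqueness of the canonical decomposition of a component \cite[Theorem 1.1]{CBS};
\item[(b)] the theorem that the closure of a direct sum of extension-orthogonal components is a component \cite[Theorem 1.2]{CBS}, proved by deformation theory;
\item[(c)] Lusztig's bijection $\alpha \mapsto C_\alpha$ from $\N^{R^+}$ to the set of all components, which comes from the Lagrangian geometry of $\Lambda(\bd)$, see \cite{L};
\item[(d)] the formula $\overline{C_\alpha \oplus C_\beta} = C_{\alpha+\beta}$ for extension-orthogonal components.
\end{itemize}
We use none of these, because we never have to show that a given set is an irreducible component. The $\Lambda$-module structures on a fixed $kQ$-module $X$ form a vector space $F(X)$. Unlike $\Lambda(\bd)$, it is smooth and irreducible, so a first-order computation is enough to show that a family of direct sums is dense in it (Lemma \ref{key}). If $|I| > |R^+|$, then some $F(X)$ contains two such families, and a module lying in both violates the Krull-Remak-Schmidt Theorem.

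The idea of playing a linear relation in $\Z^{R^+}$ against uniqueness of decomposition is taken from \cite{GS}. The spaces $F(X)$ are familiar from \cite{L} and \cite{Ri}, and commutator maps on them appear in \cite{LM} and \cite{AL}. Lemma \ref{key} takes over the role of (b) and (d). It is the analogue for $F(X)$ of one direction of Kac's criterion for quiver representations \cite[Proposition 3]{K}, which Derksen and Fei carried over to projective presentations \cite[Theorem 4.4]{DF}. Differentials of direct sum maps for general module schemes were studied by Hubery \cite{H}. For rigid objects, Dehy and Keller \cite{DK} already obtained linear independence by intersecting open subsets of a vector space.

At the end of \cite[Section 3]{GS} it is left open whether the conditions $\ext^1_\Lambda(C_i,C_i) = 0$ can be dropped. Working in a vector space also lets us settle this; we are not aware of an earlier proof.

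\begin{Thm}\label{strong}
The bound in Theorem \ref{main} remains true if $\ext^1_\Lambda(C_i,C_j) = 0$ is assumed only for $i \neq j$.
\end{Thm}

Section \ref{section2} fixes notation and lists the textbook facts that we use. Theorem \ref{main} and Corollary \ref{cor} are proved in Section \ref{section3}. Section \ref{section4}, which is not needed for them, contains the proof of Theorem \ref{strong}.


\section{Varieties of modules - notation and standard facts}
\label{section2}


\subsection{}
A $kQ$-module $X$ is a vector space graded by the vertices of $Q$, with an operator $x_a$ for each arrow $a$. This operator maps the part at the start of $a$ to the part at the end of $a$, and it kills the other parts. A $\Lambda$-module is a pair $(X,y)$, where $X$ is a $kQ$-module, called its {\it restriction}, and $y = (y_a)$ is a tuple of such operators for the reversed arrows with
\begin{equation}\label{rel}
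\sum_{a} (x_a y_a - y_a x_a) = 0.
\end{equation}
A homomorphism $(X,y) \to (X',y')$ is a $kQ$-linear map $f$ with $fy = y'f$. Here and below we suppress the index $a$.

For fixed $X$ the equation (\ref{rel}) is linear in $y$. Let $F(X)$ be its space of solutions. The group $\Aut(X) = \Aut_{kQ}(X)$ is an open subset of the vector space $\End_{kQ}(X)$. It acts linearly on $F(X)$ by $g \cdot y = gyg^{-1}$, and $(X,g \cdot y) \cong (X,y)$.

If $X$ is a point of the variety $\md_{kQ}(\bd)$ of $kQ$-modules with dimension vector $\bd$, we identify $F(X)$ with the fibre over $X$ of the restriction map $\Lambda(\bd) \to \md_{kQ}(\bd)$. The base change group $\GL(\bd)$ acts on both varieties, and its orbits are the isomorphism classes.

\subsection{}
Besides the Krull-Remak-Schmidt Theorem for modules, we need four facts.
\begin{itemize}
\item[(F1)] The indecomposable $kQ$-modules are indexed, up to isomorphism, by $R^+$ (Gabriel \cite{G1}). Thus $X$ is determined by the vector $[X] \in \N^{R^+}$ of multiplicities of its indecomposable summands, and $\md_{kQ}(\bd)$ has finitely many orbits.
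\item[(F2)] The condition $\Ext^1_\Lambda(M,N) = 0$ is open on $\Lambda(\bd) \times \Lambda(\bd')$. (The bar resolution computes this group from matrices depending polynomially on $(M,N)$, and rank is lower semicontinuous.)
\item[(F3)] The image of a morphism of varieties is constructible (Chevalley). A dense constructible subset of a variety contains a dense open subset. See \cite[AG.10.2, AG.1.3]{B}.
\item[(F4)] A morphism of smooth irreducible varieties whose differential is surjective at some point is dominant and separable \cite[AG.17.3]{B}.
\end{itemize}


\section{Proof of Theorem \ref{main}}
\label{section3}


\begin{Lem}\label{key}
Let $X = Y_1 \oplus \cdots \oplus Y_t$ be a direct sum of $kQ$-modules. Suppose that for all $r \neq s$ the group $\Ext^1_\Lambda$ vanishes at some point of $F(Y_r) \times F(Y_s)$. Then the map
\begin{align*}
\phi\colon \Aut(X) \times F(Y_1) \times \cdots \times F(Y_t) &\longrightarrow F(X),\\
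(g,y_1,\ldots,y_t) &\longmapsto g \cdot (y_1 \oplus \cdots \oplus y_t)
\end{align*}
has surjective differential at some point. In particular, it is dominant.
\end{Lem}

\begin{proof}
The product of the $F(Y_r)$ is irreducible, so by (F2) we can choose modules $M_r = (Y_r,y_r)$ with $\Ext^1_\Lambda(M_r,M_s) = 0$ for all $r \neq s$ at once. Put $y = y_1 \oplus \cdots \oplus y_t$. The differential of $\phi$ at $(1,y_1,\ldots,y_t)$ is
\[
(f,z_1,\ldots,z_t) \longmapsto fy - yf + (z_1 \oplus \cdots \oplus z_t),
\]
where $f \in \End_{kQ}(X)$ and $z_r \in F(Y_r)$.

Since the $x_a$ are block diagonal, equation (\ref{rel}) can be checked block by block. Hence $F(X)$ is spanned by elements consisting of a single block $v\colon Y_r \to Y_s$. If $r = s$, then $v$ is obtained by taking $z_r = v$. If $r \neq s$, then
\[
\left( Y_s \oplus Y_r, \begin{pmatrix} y_s & v \\ 0 & y_r \end{pmatrix} \right)
\]
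is a $\Lambda$-module with submodule $M_s$ and quotient $M_r$, so the projection onto $M_r$ has a $\Lambda$-linear section $\binom{f}{1}$. This means that $f \in \Hom_{kQ}(Y_r,Y_s)$ and $y_s f + v = f y_r$. Extending $f$ by zero to $X$, we get $v = fy - yf$. Thus the differential is onto, and (F4) applies.
\end{proof}

Now let the $C_i$ be as in Theorem \ref{main}.

\medskip
\noindent{\it Step 1: From components to vector spaces.}
By (F1), the variety $\Lambda(\bd_i)$ is a finite union of irreducible sets of the form $\GL(\bd_i) \cdot F(X)$. Therefore
\[
C_i = \overline{\GL(\bd_i) \cdot F(X_i)}
\]
for some $kQ$-module $X_i \neq 0$. As the $C_i$ are distinct, the $X_i$ are pairwise non-isomorphic.

The decomposable modules in $\Lambda(\bd_i)$ form the union of the images of finitely many direct sum maps $\GL(\bd_i) \times \Lambda(\bd') \times \Lambda(\bd'') \to \Lambda(\bd_i)$. So by (F3) the set of indecomposable modules in $C_i$ is constructible, and being dense it has non-empty interior in $C_i$. This interior meets $\GL(\bd_i) \cdot F(X_i)$ and is $\GL(\bd_i)$-stable, so it meets $F(X_i)$. We obtain a non-empty open set $U_i \subseteq F(X_i)$ consisting of indecomposable modules.

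In the same way, the subset of $C_i \times C_j$ where $\Ext^1_\Lambda$ vanishes is non-empty, open and stable under $\GL(\bd_i) \times \GL(\bd_j)$, so it meets $F(X_i) \times F(X_j)$. Since this includes the case $i = j$, Lemma \ref{key} applies to every finite direct sum of the $X_i$, repetitions allowed.

\medskip
\noindent{\it Step 2: Two decompositions of one module.}
Suppose that $|I| > |R^+|$. Then the vectors $[X_i]$ satisfy a non-trivial linear relation over $\Z$. Separating its positive and negative terms gives a non-zero $kQ$-module
\[
X \cong X_{i_1} \oplus \cdots \oplus X_{i_t} \cong X_{j_1} \oplus \cdots \oplus X_{j_u}
\]
with $i_r \neq j_s$ for all $r,s$.

Apply Lemma \ref{key} to the first decomposition. By (F3), the image of the dense open set $\Aut(X) \times U_{i_1} \times \cdots \times U_{i_t}$ contains a non-empty open subset of $F(X)$. For $y$ in this subset, $(X,y)$ is a direct sum of indecomposable $\Lambda$-modules with restrictions $X_{i_1},\ldots,X_{i_t}$. The second decomposition gives another non-empty open subset, on which the indecomposable summands have restrictions $X_{j_1},\ldots,X_{j_u}$.

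Two non-empty open subsets of a vector space have a common point $y$. The Krull-Remak-Schmidt Theorem for $(X,y)$ now gives $X_{i_1} \cong X_{j_s}$ for some $s$. This contradicts Step 1, and Theorem \ref{main} is proved. \qed

\medskip
Corollary \ref{cor} is deduced as in \cite{GS}. The indecomposable summands of $M$ have no self-extensions, so their orbits are open by Voigt's Lemma \cite[Section 1]{G2}. The closures of the different orbits are then distinct components satisfying the hypothesis of Theorem \ref{main}.


\section{Components with self-extensions}
\label{section4}


We turn to Theorem \ref{strong}. Repeated summands are no longer available, so Step 2 has to be replaced. We use the classical device of producing semi-invariants from unique factorization in a polynomial ring.

It suffices to treat $I = \{1,\ldots,t\}$. Choose $X_i$ and $U_i$ as in Step 1, and put
\[
X = X_1 \oplus \cdots \oplus X_t, \qquad G = \Aut(X), \qquad U = U_1 \times \cdots \times U_t.
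\]
We view $U$ as a set of block diagonal elements of $F(X)$. Each $X_i$ occurs only once, so Lemma \ref{key} still applies to this decomposition. Let $e_i$ be the projection of $X$ onto $X_i$. Given integers $c_i$ with $\sum_i c_i [X_i] = 0$, set
\[
h(\lambda) = \sum_i \lambda^{c_i} e_i \in G \qquad (\lambda \in k^*).
\]
These elements fix every point of $U$. We will show that $c_1 = 0$. By symmetry the $[X_i]$ are then linearly independent, so that $t \leq |R^+|$.

\subsection{}\label{char}
Every group homomorphism $\chi\colon G \to k^*$ satisfies $\chi(h(\lambda)) = 1$. To see this, split each $X_i$ into indecomposable $kQ$-modules. For each resulting summand $Y$, let $h_Y \in G$ act by $\lambda$ on $Y$ and by $1$ on the other summands. If $Y \cong Y'$, then $h_Y$ and $h_{Y'}$ are conjugate in $G$. Now $h(\lambda) = \prod_i \prod_{Y \subseteq X_i} h_Y^{c_i}$, and the exponents belonging to each isomorphism class add up to zero.

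\subsection{}\label{spaces}
For $z \in U$ let $A_z = \End_\Lambda(X,z)$, and consider the $A_z$-submodules
\[
W_1(z) = A_z e_1 X, \qquad W_2(z) = A_z (1-e_1) W_1(z)
\]
of $X$. The modules $(X_i,z_i)$ are indecomposable and pairwise non-isomorphic, so $(1-e_1)A_z e_1 \subseteq \rad A_z$. By Nakayama's Lemma,
\[
W_2(z) \subseteq (\rad A_z) W_1(z) \subsetneq W_1(z).
\]
The non-zero quotient $W_1(z)/W_2(z)$ is killed by $1-e_1$. Hence $h(\lambda) \in A_z$ acts on it as the scalar $\lambda^{c_1}$.

\subsection{}
Let $W$ be either $W_1$ or $W_2$. We claim that
\begin{equation}\label{det}
\det\left( h(\lambda)|_{W(z)} \right) = 1
\end{equation}
for all $\lambda$ and all $z$ in a non-empty open subset of $U$.

First, if $g \cdot z = z'$ with $g \in G$ and $z,z' \in U$, then $gW(z) = W(z')$. Indeed, the $X_i$ are pairwise non-isomorphic, so the Krull-Remak-Schmidt Theorem gives $(X_i,z_i) \cong (X_i,z_i')$ for each $i$. Thus $b \cdot z = z'$ for some block diagonal $b \in G$. We have $bW(z) = W(z')$ because $b$ commutes with $e_1$, and the unit $b^{-1}g$ of $A_z$ preserves $W(z)$.

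Next, $W(z)$ is obtained from $z$ by solving linear equations and taking spans. So on a non-empty open set $U' \subseteq U$ it has constant dimension $m$ and defines a morphism to the Grassmannian. Using the Pl\"ucker embedding we get a morphism
\[
w\colon G \times U' \longrightarrow \mathbb{P}({\textstyle\bigwedge^m} X), \qquad (g,z) \longmapsto gW(z),
\]
which we have just shown to be constant on the fibres of $\phi|_{G \times U'}$. A regular function constant on the fibres of a dominant morphism of irreducible varieties is purely inseparable over the function field of the target \cite[AG.18.2, Proposition]{B}. Apply this to the coordinates of $w$ in an affine chart. Since $\phi$ is separable by Lemma \ref{key} and (F4), we get $w = \bar{w} \circ \phi$ for a unique rational map $\bar{w}$ on $F(X)$. It is $G$-equivariant because $w$ and $\phi$ are.

As $F(X)$ is a vector space, $\bar{w}$ is represented by a non-zero polynomial map $p\colon F(X) \to \bigwedge^m X$ whose coordinates have no common factor, and $p$ is unique up to a scalar. For $g \in G$, the map $y \mapsto g\,p(g^{-1} \cdot y)$ is another such representative. Hence
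\[
g\,p(g^{-1} \cdot y) = \chi(g)\,p(y)
\]
for a group homomorphism $\chi\colon G \to k^*$. In particular, the open set where $p \neq 0$ is $G$-stable. It meets the dense set $G \cdot U'$, so it meets $U'$. For $z$ in this intersection, $p(z)$ spans $\bigwedge^m W(z)$, and $h(\lambda)p(z) = p(z)$ by \ref{char}. This proves (\ref{det}).

\subsection{}
Choose $z \in U$ such that (\ref{det}) holds for both $W_1$ and $W_2$, and let $q = \dim W_1(z)/W_2(z)$. By \ref{spaces} we have $q > 0$ and $\lambda^{c_1 q} = 1$ for all $\lambda \in k^*$. Therefore $c_1 = 0$, which proves Theorem \ref{strong}. \qed


\end{document}
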